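# Two short proofs that large minimum degree forces highly connected subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krone proved that every graph of minimum degree at least $3k-1$ has a $(k+1)$-connected subgraph on more than $2k$ vertices. We give a short proof with no case analysis. The same argument, with a different weight, shows that minimum degree $k+4\sqrt{k\log_2 k}$ forces a $(k+1)$-edge-connected subgraph for every $k\ge2$. This simplifies and strengthens Krone's theorem on edge-connectivity and confirms a bound he suggested. The error term is best possible up to a constant factor.

## 1. Introduction

Graphs are finite, simple and nonempty, $k$ is an integer, and logarithms are to base 2.

### Known results

Mader [6] proved that average degree $4k$ forces a $(k+1)$-connected subgraph, and conjectured [7] that $3k-1$ suffices. The best bound I know of is $3.109k-1$, due to Krone [4], improving on Bernshteyn and Kostochka [1]. Krone also proved the minimum degree version of the conjecture.

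**Theorem A** (Krone [3, Theorem 1]). *Let $k\ge1$. Every graph of minimum degree at least $3k-1$ has a $(k+1)$-connected subgraph on more than $2k$ vertices.*

Minimum degree $3k-3$ does not give this conclusion [3, Theorem 2]. For large $k$, neither does average degree $3k-1$, by a construction of Carmesin [2].

For edge-connectivity, Mader [5] showed that average degree $2k$ forces a $(k+1)$-edge-connected subgraph. Krone [3, Theorem 5] showed that, for each $\alpha>0$ and all sufficiently large $k$, minimum degree $k+k^{1/2+\alpha}$ is enough. He suggested that $k+D\sqrt{k\log k}$ might suffice for some constant $D$. To my knowledge, the proofs in [3] are the only previous proofs of these two minimum degree theorems.

### What is new

We give a simpler proof of Theorem A. We also prove the following new bound, which implies [3, Theorem 5].

**Theorem B.** *Let $k\ge2$. Every graph of minimum degree at least $k+4\sqrt{k\log k}$ has a $(k+1)$-edge-connected subgraph.*

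Both proofs are self-contained and follow one plan. Weight each vertex of a set according to its number of neighbours outside the set. Take a minimal set that is light and not too small. If it has a small cut, then the lighter side must be too small. Deleting one vertex of that side does not increase the total weight, which contradicts minimality.

**Comparison for Theorem A.** Krone's induction has three cases, according to which sides of a separation have more than $2k$ vertices, and each case has its own estimate. It discards a small side all at once, so it needs a separate computation when the other side is also small. We look only at the lighter side and delete only one vertex. The size of the other side never matters, and the base case is immediate.

The ingredients of this proof have precedents. Essentially the same capped weight, the budget $2k^2$ and the choice of the lighter side appear in Penev, Thomassé and Trotignon [9], under the hypothesis of minimum degree $2k^2$. Krone's penalty function is a close relative of that weight. Nguyen [8] uses the same budget, and a similar deletion of one precoloured vertex, in a colouring argument. The contribution here is a direct, case-free argument for the bound $3k-1$.

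**Comparison for Theorem B.** The proof in [3] maximises a weighted sum of penalties over all orderings of the vertices. It needs integral estimates, two lemmas about this maximum, a case distinction on the length of a longest "detachable sequence", and a lower bound on the sizes of the sides of a cut. We replace all of these by a new weight, defined by the recurrence (2) below.

### Notation

Fix a graph $G=(V,E)$. For $v\in X\subseteq V$, let $\operatorname{out}_X(v)$ be the number of neighbours of $v$ in $V\setminus X$. Each proof defines the *weight* $w_X(v)$ as a function of $\operatorname{out}_X(v)$, and we write
$$w(X)=\sum_{v\in X}w_X(v).$$

## 2. Proof of Theorem A

Let $w_X(v)=\min\{k,\operatorname{out}_X(v)\}$. Since all degrees are at least $3k-1$,
$$w_X(v)=k\quad\text{whenever $v$ has fewer than $2k$ neighbours in $X$.}\tag{1}$$
Choose a minimal set $X\subseteq V$ with
$$|X|\ge 2k\qquad\text{and}\qquad w(X)<2k^2.$$
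One exists, since $V$ qualifies. By (1), every set of exactly $2k$ vertices has weight $2k^2$, so $|X|>2k$.

Suppose that $G[X]$ is not $(k+1)$-connected. Then $X$ has a partition into sets $A,S,B$, where $|S|\le k$, the sets $A$ and $B$ are nonempty, and no edge joins $A$ to $B$. By symmetry, assume that $\sum_{v\in A}w_X(v)<k^2$. Deleting $B$ from $X$ changes no weight in $A$, so
$$w(A\cup S)<k^2+k|S|\le 2k^2.$$
By minimality, $|A\cup S|<2k$. Hence, by (1), every vertex of $A$ already has the largest possible weight $k$ in $X$.

Now delete a single vertex $a\in A$ from $X$. Only the weights in $S$ can rise, each by at most 1. So
$$w(X\setminus\{a\})\le w(X)-k+|S|\le w(X).$$
Since $|X\setminus\{a\}|\ge2k$, this contradicts minimality. ∎

## 3. Proof of Theorem B

Put $s=\sqrt{k\log k}$ and $t=\sqrt{k/\log k}$. Then $s=k/t=t\log k\ge1$ and $1\le t\le\sqrt k$. Define
$$\varphi(0)=0,\qquad \varphi(i+1)=\varphi(i)+\min\Big\{1,\ \frac{1+\varphi(i)}{t}\Big\}.\tag{2}$$

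The steps $\varphi(i+1)-\varphi(i)$ are positive and nondecreasing. If the step at $i$ is less than 1, then so are all earlier steps. In that case, using $(1+1/t)^t\ge2$, we get
$$2^{i/t}\le(1+1/t)^i=1+\varphi(i)<t\le\sqrt k,$$
and so $i<s/2$. Thus all but at most $\lceil s/2\rceil\le s$ of the steps equal 1, which gives $\varphi(i)\ge i-s$ for every $i$.

Let $w_X(v)=\varphi(\operatorname{out}_X(v))$. Since all degrees are at least $k+4s$,
$$w_X(v)\ge k-d+3s\quad\text{whenever $v$ has at most $d$ neighbours in $X$.}\tag{3}$$
Choose a minimal set $X\subseteq V$ with
$$|X|\ge2\qquad\text{and}\qquad w(X)\le2k.$$
Again $V$ qualifies. By (3) with $d=1$, every set of exactly two vertices has weight more than $2k$, so $|X|>2$.

Suppose that $G[X]$ is not $(k+1)$-edge-connected. Then $X$ has a partition into nonempty sets $A,B$ joined by at most $k$ edges. Each of these edges has two ends, and the steps of $\varphi$ are at most 1, so
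$$w(A)+w(B)\le w(X)+2k\le4k.$$
By symmetry, assume that $w(A)\le2k$. By minimality, $A$ consists of a single vertex $a$. This vertex has at most $k$ neighbours in $X$, so $w_X(a)\ge3s$ by (3).

Now delete $a$ from $X$. Only the weights of its neighbours can rise. Since $G$ is simple, (2) shows that the weight of each neighbour $u\in X$ rises by at most $(1+w_X(u))/t$. So
$$w(X\setminus\{a\})\le w(X)-3s+\frac{k+w(X)}{t}\le w(X)-3s+\frac{3k}{t}=w(X).$$
Since $|X\setminus\{a\}|\ge2$, this contradicts minimality. ∎

## 4. Two remarks

Neither remark is used in the proofs above.

### The error term in Theorem B has the right order

Let $C$ be a positive integer, and let $\sqrt k$ be an integer multiple of $2C$ with $\sqrt k\ge C2^{2C^2}$. Krone [3, proof of Theorem 6] constructs a bipartite graph of minimum degree at least $k+C\sqrt k$ with no $(k+1)$-edge-connected subgraph.

Take $\sqrt k=C2^{2C^2}$. Then $\log k=4C^2+2\log C\le5C^2$. So for infinitely many $k$, Theorem B becomes false when the constant $4$ is replaced by $1/\sqrt5$.

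### The subgraph in Theorem A has a small boundary

The *boundary* of an induced subgraph $H$ is the set of its vertices that have a neighbour outside $H$. The proof in Section 2 also gives the following.

**Corollary.** *Let $k\ge1$, and let $G$ have minimum degree $\delta\ge3k-1$. Then $G$ has a $(k+1)$-connected induced subgraph $H$ with at least $\delta-k+2$ vertices, whose boundary has fewer than $2k^2$ vertices. If $\delta\ge2k^2$, then some vertex of $H$ is not in the boundary.*

*Proof.* Take $X$ and $w$ as in Section 2, and let $H=G[X]$. Each boundary vertex has weight at least 1, so there are fewer than $2k^2$ of them.

Let $v\in X$ have the least weight, say $j$. Since $|X|>2k$ and $w(X)<2k^2$, we have $j<k$. Hence $\operatorname{out}_X(v)=j$, and
$$|X|\ge\delta-j+1\ge\delta-k+2.$$
If $j\ge1$, then $2k^2>w(X)\ge j(\delta-j+1)\ge\delta$. So $\delta\ge2k^2$ forces $j=0$. ∎

The case $\delta\ge2k^2$ contains the main theorem of Penev, Thomassé and Trotignon [9]. The corollary shows that their bound on the size of the boundary already holds at minimum degree $3k-1$.

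## References

[1] A. Bernshteyn and A. Kostochka, On the number of edges in a graph with no $(k+1)$-connected subgraphs, *Discrete Math.* 339 (2016), 682–688.

[2] J. Carmesin, Large highly connected subgraphs in graphs with linear average degree, arXiv:2003.00942.

[3] M. Krone, Sufficient minimum degree conditions for the existence of highly connected or edge-connected subgraphs, arXiv:2508.07997. Theorem numbers refer to the version dated August 2026.

[4] M. Krone, Sufficient average degree conditions for the existence of large highly connected subgraphs, arXiv:2511.08256.

[5] W. Mader, Minimale $n$-fach kantenzusammenhängende Graphen, *Math. Ann.* 191 (1971), 21–28.

[6] W. Mader, Existenz $n$-fach zusammenhängender Teilgraphen in Graphen genügend großer Kantendichte, *Abh. Math. Sem. Univ. Hamburg* 37 (1972), 86–97.

[7] W. Mader, Connectivity and edge-connectivity in finite graphs, in *Surveys in Combinatorics* (B. Bollobás, ed.), Cambridge University Press, 1979, 66–95.

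[8] T. H. Nguyen, Highly connected subgraphs with large chromatic number, *SIAM J. Discrete Math.* 38 (2024), 243–260.

[9] I. Penev, S. Thomassé and N. Trotignon, Isolating highly connected induced subgraphs, *SIAM J. Discrete Math.* 30 (2016), 592–619; arXiv:1406.1671.
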